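# EFFICIENT ESTIMATION OF COPULA-BASED MARKOV MODELS WITHOUT SMOOTHNESS OR MIXING CONDITIONS

Claude

*Autonomous unpublished manuscript*

*We study stationary Markov chains with a parametric copula and an unknown continuous invariant distribution. The copula densities are assumed only to be positive, continuous and regular as a parametric family. We show that the likelihood of the ranks is locally asymptotically normal with the efficient information, and that this information is always nonsingular. From the rank likelihood we construct root-$n$ consistent, asymptotically normal and efficient estimators of the copula parameter, the invariant distribution and the conditional quantiles. No marginal density, mixing rate, tail condition or sieve is needed. In particular, the invariant distribution can be estimated efficiently at rate root-$n$ even when the empirical distribution function does not satisfy the central limit theorem.*

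## 1. Introduction

A stationary first-order Markov chain with a continuous invariant distribution $G_0$ is determined by $G_0$ and the copula of two consecutive observations [Darsow, Nguyen and Olsen (1992)]. Chen and Fan (2006) took the copula to be parametric, with parameter $\alpha_0$, and left $G_0$ unspecified. Their two-step estimator of $\alpha_0$ uses only the ranks, but it is generally inefficient.

Chen, Wu and Yi (2009), henceforth CWY, obtained efficient estimators by sieve maximum likelihood, extending the i.i.d. theory of Chen, Fan and Tsyrennikov (2006). Their Theorems 4.1 and 4.2 require a Hölder smooth marginal density, geometric ergodicity and a twice differentiable copula density. They also require high-level rate, remainder and Donsker conditions (their Assumptions 4.5–4.7). CWY verified geometric ergodicity for the Clayton, Gumbel and Student copulas, and Beare (2010, 2012) and Longla and Peligrad (2012) established mixing rates for further families. We know of no efficiency theorem for this model that dispenses with a mixing rate.

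In this paper we remove all of these conditions. What remains is positivity and continuity of the copula densities, together with the usual regularity of the parametric model in which $G_0$ is known. Under these assumptions the information bounds for $\alpha_0$ and $G_0(y)$ are finite, and they are attained for every continuous $G_0$.

Our estimators are built from the rank likelihood, which Hoff (2007) introduced for copula models. Its local asymptotic normality (LAN) was proved by Bickel and Ritov (1997) for transformation models and by Hoff, Niu and Wellner (2014) for i.i.d. Gaussian copula models. Efficient rank estimators for Gaussian copulas are due to Klaassen and Wellner (1997) and Segers, van den Akker and Werker (2014). Hallin and Werker (2003) discuss the general link between invariance and efficiency. For the Markov model, CWY report that Atlason (2008) proposed rank likelihood estimation of $\alpha_0$, without treating $G_0$ or the conditional quantiles. We have not seen that work.

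The proofs rest on three facts.

1. However slowly the chain mixes, the ranks locate the variables $G_0(Y_t)$ in a compact subset of $(0,1)$ at rate root-$n$, up to one affine map.
2. The copula determines this affine map at rate root-$n$, except possibly at an endpoint that the chain leaves quickly. At such an endpoint the map is already pinned down.
3. A score orthogonal to all rank statistics solves a continuity equation, whose flow is a perturbation of $G_0$ with that score.

The first uses the bounded potentials of recurrent chains [Neveu (1972)]. The third is in the spirit of DiPerna and Lions (1989).

Section 2 presents the model. Section 3 studies the rank likelihood and defines the estimators. Section 4 establishes normality and efficiency, Section 5 treats inference, and Section 6 concludes. The proofs are in the Appendix.

## 2. Copula-based Markov models

### 2.1. The model

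**Assumption M.** $Y_1,\dots,Y_n$ is a stationary Markov chain with a continuous invariant distribution function $G_0$. The pair $(Y_{t-1},Y_t)$ has copula density $c=c_{\alpha_0}$, where $\alpha_0$ is an interior point of a compact set $\mathcal A\subset\mathbb R^d$.

**Assumption C.** (1) Each $c_\alpha$ is a copula density that is positive and continuous on $(0,1)^2$. The map $\alpha\mapsto c_\alpha$ is one-to-one and continuous from $\mathcal A$ into $L^1$.

(2) There is a score $\dot\ell$, with $\int\dot\ell\dot\ell'c$ finite and nonsingular, such that
$$\int\Big(\sqrt{c_{\alpha_0+h}}-\sqrt c-\tfrac12h'\dot\ell\sqrt c\Big)^2=o(|h|^2).$$

These two assumptions are in force throughout the paper.

Put $U_t=G_0(Y_t)$, and let $F_n$ be the empirical distribution function of the $U_t$. Write $\mathbb P_{\alpha,\Gamma}$ for the law of the chain on $(0,1)$ with copula density $c_\alpha$ and invariant distribution $\Gamma$. Set $\mathbb P_\alpha=\mathbb P_{\alpha,\mathrm{id}}$ and $\mathbb P_0=\mathbb P_{\alpha_0}$. These chains are ergodic because $c_\alpha>0$. Define
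$$H=\Big\{s\in L^2(c):\int s(u,v)c(u,v)\,dv=0\text{ a.e.}\Big\},\qquad \Delta_n(s)=\frac1{\sqrt n}\sum_{t=2}^ns(U_{t-1},U_t),$$
with the inner product of $L^2(c)$. The martingale central limit theorem gives $\Delta_n(s)\Rightarrow N(0,\|s\|^2)$ for $s\in H$.

Every $c_\alpha$ has uniform marginals, so $\dot\ell$ has conditional mean zero given either argument. By Assumption C(2) and ergodicity, the model with known marginal is LAN [Swensen (1985), Lemma 1]: for $h_n\to h$,
$$\log\frac{d\mathbb P_{\alpha_0+h_n/\sqrt n}}{d\mathbb P_0}=\Delta_n(h'\dot\ell)-\tfrac12\|h'\dot\ell\|^2+o_p(1).\tag{2.1}$$

### 2.2. Tail dependence, temporal dependence

**Example 2.1.** Suppose that $\partial_\alpha\log c_\alpha$ is continuous in $\alpha$ and is bounded, locally uniformly in $\alpha$, by a polynomial in $|\log u(1-u)|$ and $|\log v(1-v)|$. The Fisher information is then continuous, by uniform integrability. The expansion in Assumption C(2) follows from van der Vaart (1998), Lemma 7.6. Direct differentiation gives such a bound for the Clayton ($\alpha>0$), Gumbel ($\alpha>1$), Student, Gaussian and Frank copulas, and for their survival copulas.

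**Example 2.2** (Slow mixing). For $k\ge1$ take continuous functions $0\le\eta_k\le1$ supported in $(2^{-k-2},2^{-k-1})$, with integrals $m_k>0$, and numbers $\theta_k\in[1/2,1)$. Put $w=1-\sum_k\theta_k\eta_k$ and
$$c(u,v)=\sum_k\frac{\theta_k\eta_k(u)\eta_k(v)}{m_k}+\frac{w(u)w(v)}{\int w}.$$
This is a positive continuous copula density. Take $\eta_k$ close to an indicator and $\theta_k$ close to one, so that $p_k=\int w\eta_k/m_k\le m_k$. The family $c+\alpha\xi(u)\xi(v)$, for small $|\alpha|$, satisfies Assumption C if $\xi\ne0$ is continuous, compactly supported and has integral zero.

At $\alpha_0=0$ the chain regenerates whenever it uses the last term of $c$. With probability at least $m_kp_k/2$, a cycle enters the $k$th block and stays there for a geometric time of mean $1/p_k$. The cycle sum of $1\{U_t\le1/2\}-1/2$ therefore has second moment at least $\sum_km_k/(8p_k)=\infty$. A finite second moment is necessary for the root-$n$ central limit theorem [Bednorz, Łatuszyński and Latała (2008)]. Hence $\sqrt n(F_n(1/2)-1/2)$ has no normal limit, and the chain is not geometrically ergodic. The theorems below still apply.

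## 3. The rank likelihood

### 3.1. Local asymptotic normality

Let $R$ be the vector of ranks of $Y_1,\dots,Y_n$. Its law depends only on $\alpha$. Let $l_n(\alpha)$ be the logarithm of the $\mathbb P_\alpha$-probability of the observed rank vector.

Let $\mathcal R$ be the set of $s\in H$ such that $\Delta_n(s)$ differs by $o_p(1)$ from a function of $R$, which may depend on $\alpha_0$. A diagonal argument shows that $\mathcal R$ is a closed subspace.

The *nuisance tangent space* $\mathcal T$ is the set of $s\in H$ for which there are absolutely continuous increasing homeomorphisms $\Gamma_n$ of $[0,1]$ with
$$\log(d\mathbb P_{\alpha_0,\Gamma_n}/d\mathbb P_0)=\Delta_n(s)-\tfrac12\|s\|^2+o_p(1).$$
On the original scale, this replaces $G_0$ by $\Gamma_n\circ G_0$.

**Theorem 3.1.** (1) $\mathcal T=\mathcal R^\perp$. For $s\in\mathcal T$ one can choose $\Gamma_n\to\mathrm{id}$ uniformly so that, whenever $h_n\to h$,
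$$\log\frac{d\mathbb P_{\alpha_0+h_n/\sqrt n,\,\Gamma_n}}{d\mathbb P_0}=\Delta_n(h'\dot\ell+s)-\tfrac12\|h'\dot\ell+s\|^2+o_p(1).\tag{3.1}$$

(2) Let $\Pi$ be the projection onto $\mathcal T$ and let $\ell^*=\dot\ell-\Pi\dot\ell$. The efficient information $\mathcal I_*=\int\ell^*\ell^{*\prime}c$ is nonsingular.

(3) For every bounded sequence $h_n$,
$$l_n(\alpha_0+h_n/\sqrt n)-l_n(\alpha_0)=h_n'\Delta_n(\ell^*)-\tfrac12h_n'\mathcal I_*h_n+o_p(1).\tag{3.2}$$

**Remark 3.1.** Suppose that $c$ is continuously differentiable, that the transition operator has norm less than one on the mean-zero functions in $L^2$, and that CWY's Assumption 4.4′(4) holds, namely
$$\max_{j=1,2}\ \sup_{0<u<1}E\big[\{u(1-u)\,\partial_j\log c(U_1,U_2)\}^2\mid U_j=u\big]<\infty .$$
Then $\mathcal T$ is exactly the space of nuisance scores in CWY, Section 4.3, so our information bounds coincide with theirs. A proof is given in Section A.5.

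### 3.2. The estimators

**Proposition 3.1.** There is a function $\tilde\alpha_n$ of the ranks such that $\tilde\alpha_n-\alpha_0=O_p(n^{-1/2})$ at every interior point $\alpha_0$ where Assumption C holds.

Any preliminary rank estimator with this property can be used, for instance that of Chen and Fan (2006) when their conditions hold. Round it to the grid $n^{-1/2}\mathbb Z^d$. Write $\tilde l(h)=l_n(\tilde\alpha_n+h/\sqrt n)$, and let $\mathbf e_j$ be the unit vectors. Following Le Cam's one-step method, set
$$D_{n,j}=\tfrac12\{\tilde l(\mathbf e_j)-\tilde l(-\mathbf e_j)\},\qquad \hat{\mathcal I}_{n,jk}=\tilde l(\mathbf e_j)+\tilde l(\mathbf e_k)-\tilde l(\mathbf e_j+\mathbf e_k)-\tilde l(0),$$
$$\hat\alpha_n=\tilde\alpha_n+n^{-1/2}\hat{\mathcal I}_n^{-1}D_n .$$

To estimate $G_0$, draw $\alpha^*$ from $N(\hat\alpha_n,\hat{\mathcal I}_n^{-1}/n)$, and then draw $(U_1^*,\dots,U_n^*)$ from $\mathbb P_{\alpha^*}(\cdot\mid R)$. Put $G_n^*(y)=U^*_{(i)}$ for $Y_{(i)}\le y<Y_{(i+1)}$, with $G_n^*=0$ below $Y_{(1)}$ and $G_n^*=1$ from $Y_{(n)}$ on. Define
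$$\hat G_n(y)=\text{the smallest conditional median of }G_n^*(y)\text{ given the data}.$$
This is a distribution function. The definitions may be completed arbitrarily on the events, of vanishing probability, where a parameter leaves $\mathcal A$ or $\hat{\mathcal I}_n$ is not positive definite.

## 4. Normality and efficiency

We call an estimator $\hat\rho_n$ of a real functional $\rho(\alpha,G)$ *efficient* if there is $\psi\in\operatorname{span}(\dot\ell)+\mathcal T$ with two properties:

- $\sqrt n(\hat\rho_n-\rho(\alpha_0,G_0))=\Delta_n(\psi)+o_p(1)$;
- along each sequence in (3.1), $\sqrt n\{\rho(\alpha_0+h_n/\sqrt n,\Gamma_n\circ G_0)-\rho(\alpha_0,G_0)\}\to\langle\psi,h'\dot\ell+s\rangle$.

By the convolution theorem [van der Vaart and Wellner (1996), Theorem 3.11.2], the limit law of every regular estimator is then a convolution of $N(0,\|\psi\|^2)$ with another law.

### 4.1. The copula parameter

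**Theorem 4.1.** We have $\hat{\mathcal I}_n\to_p\mathcal I_*$ and
$$\sqrt n(\hat\alpha_n-\alpha_0)=\mathcal I_*^{-1}\Delta_n(\ell^*)+o_p(1)\Rightarrow N(0,\mathcal I_*^{-1}),$$
and $\hat\alpha_n$ is efficient. The same limit holds for $\sqrt n(\hat\alpha_n-\alpha_n)$ under $\alpha_n=\alpha_0+O(n^{-1/2})$ and any sequence of continuous marginals.

### 4.2. The marginal distribution

Let $\mathcal Y_\varepsilon=\{y:\varepsilon\le G_0(y)\le1-\varepsilon\}$ for $\varepsilon>0$.

**Theorem 4.2.** There is a continuous map $u\mapsto\psi_u$ from $(0,1)$ into $\operatorname{span}(\dot\ell)+\mathcal T$ with the following properties.

(1) If $0<G_0(y)<1$, then $\hat G_n(y)$ is efficient, with influence function $\psi_{G_0(y)}$.

(2) $\sqrt n(\hat G_n-G_0)\Rightarrow\mathbb G\circ G_0$ in $\ell^\infty(\mathcal Y_\varepsilon)$. Here $\mathbb G$ is a continuous centered Gaussian process with covariance $\langle\psi_u,\psi_{u'}\rangle$. The same limit holds for $\sqrt n(\hat G_n-G_n)$ under $\alpha_n=\alpha_0+O(n^{-1/2})$ and continuous marginals $G_n\to G_0$ uniformly.

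(3) Suppose that $\sqrt n(F_n-\mathrm{id})$ is asymptotically equicontinuous on $[0,1]$, as it is under geometric ergodicity. Then (2) holds in $\ell^\infty(\mathbb R)$, with $\psi_0=\psi_1=0$.

### 4.3. Plug-in estimates and conditional quantiles

**Corollary 4.1.** Let $\rho$ be Hadamard differentiable at $(\alpha_0,G_0)$ as a map on a subset of $\mathbb R^d\times\ell^\infty(\mathcal Y_\varepsilon)$, tangentially to $\mathbb R^d\times\{B\circ G_0:B\text{ continuous}\}$. Then $\rho(\hat\alpha_n,\hat G_n)$ is efficient.

For example, let $\chi_q(\alpha,u)$ be the $q$th quantile of $c_\alpha(u,\cdot)$. The $q$th conditional quantile of $Y_t$ given $Y_{t-1}=y$ is $Q=G_0^{-1}(\chi_q(\alpha_0,G_0(y)))$. Suppose that $0<G_0(y)<1$, that $\chi_q$ is differentiable at $(\alpha_0,G_0(y))$, and that $G_0$ has a positive derivative at the single point $Q$. Then $\hat G_n^{-1}(\chi_q(\hat\alpha_n,\hat G_n(y)))$ is root-$n$ consistent, asymptotically normal and efficient.

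## 5. Likelihood ratio inference

**Theorem 5.1.** (1) $2\{l_n(\tilde\alpha_n)-l_n(\alpha_0)\}+D_n'\hat{\mathcal I}_n^{-1}D_n\Rightarrow\chi^2_d$.

(2) Let $y_1,\dots,y_k\in\mathcal Y_\varepsilon$. Given the data, the law of $\sqrt n\big(\alpha^*-\hat\alpha_n,\ (G_n^*(y_j)-\hat G_n(y_j))_{j\le k}\big)$ converges in probability to the limit law of $\sqrt n\big(\hat\alpha_n-\alpha_0,\ (\hat G_n(y_j)-G_0(y_j))_{j\le k}\big)$.

The statistic in (1) is the rank likelihood ratio, with the maximum of $l_n$ replaced by that of its fitted quadratic. Part (2) gives confidence regions without computing the efficient score.

## 6. Conclusions

For regular families of positive continuous copula densities, the ranks carry all the information about $\alpha_0$. Efficient estimation of $\alpha_0$ and $G_0(y)$ needs neither smoothness of $G_0$ nor a mixing rate.

The results concern the estimators of Section 3, not the sieve MLE. They do not cover functionals such as unbounded moments of $G_0$. The rank likelihood is an $n$-fold integral, and we have not studied the error made in approximating it by simulation. Proposition 3.1 is an existence result, and simpler preliminary estimators should be preferred when they are available.

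## APPENDIX A: MATHEMATICAL PROOFS

Probabilities refer to $\mathbb P_0$ unless stated otherwise. We write $Pg(u)=\int c(u,v)g(v)\,dv$, and $f_1,f_2$ for the partial derivatives of $f$. Let $\mathcal D=C_c^\infty((0,1)^2)$, with functions extended by zero, and let $\mathcal D_0=\{f\in\mathcal D:\int fc=0\}$. For a sequence of processes, "equicontinuous" means asymptotically equicontinuous in probability.

### A.1. The Poisson equation

Call the endpoint $0$ *regular* if there are $\delta>0$ and a compact $K\subset(0,1)$ such that $\int_Kc(u,v)\,dv\ge\delta$ for all $u$ near $0$. Regularity of $1$ is defined in the same way. Let $\mathcal U$ be $(0,1)$ together with its regular endpoints. Let $\mathbb L$ be the space of affine functions that vanish at the regular endpoints.

Put $e_0=0$ if $0$ is regular and $e_0=1/3$ otherwise. Put $e_1=1$ if $1$ is regular and $e_1=2/3$ otherwise. Let $J_0=(e_0,e_1]$. The letter $J$ denotes a compact interval with $J_0\subset J\subset\mathcal U$.

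A bounded function $g(u,v)$ is *admissible* if $\int gc=0$ and $g$ vanishes for $u$ outside some $J$. Without the first condition, the function
$$g^\circ=g-\Big(\int gc\Big)1_{J_0}(u)/|J_0|$$
is admissible. Functions of one variable are regarded as functions of $u$.

Let $A_n$ be the affine function that agrees with $F_n$ at $e_0$ and $e_1$, and let $\lambda_n$ be its slope. Then $A_n-\mathrm{id}\in\mathbb L$, and $A_n\to\mathrm{id}$ by the ergodic theorem. Put
$$Z_n(u)=\sqrt n\{F_n(u)-A_n(u)\}=\frac1{\sqrt n}\sum_{t=1}^nk_u(U_t),\qquad k_u=1_{(0,u]}-1_{(0,e_0]}-\frac{u-e_0}{|J_0|}1_{J_0}.$$
Each $k_u$ with $u\in\mathcal U$ is admissible.

**Lemma A.1.** (1) For admissible $g$ there is $\hat g$, unique among bounded functions up to a constant, with $\hat g-P\hat g=\bar g:=\int g(\cdot,v)c(\cdot,v)\,dv$. One can take $\|\hat g\|_\infty\le C_J\|g\|_\infty$. The function $Mg=g(u,v)+\hat g(v)-\hat g(u)$ lies in $H$, and
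$$\sum_{t=2}^ng(U_{t-1},U_t)=\sqrt n\,\Delta_n(Mg)+O(\|g\|_\infty).$$

(2) For each $s\in H$ there is $b_s\in L^2_{\rm loc}(\mathcal U)$ with $\int_{J_0}b_s=0$ such that
$$\langle Mg,s\rangle=\int g\,\{s+b_s(u)\}\,c\quad\text{for all admissible }g.\tag{A.1}$$

(3) $M\mathcal D_0$ is dense in $H$.

(4) The map $u\mapsto\kappa_u=Mk_u$ is continuous from $\mathcal U$ into $H$. On each $J$, the process $Z_n$ is equicontinuous and $Z_n(u)=\Delta_n(\kappa_u)+O(n^{-1/2})$.

*Proof.* (1) Enlarge $J$ so that it contains a compact interval $K\subset(0,1)$ with $\inf_{u\in J\cap(0,1)}\int_Kc(u,v)\,dv>0$. Let $Q$ be the kernel of the chain observed at its successive visits to $J$. It preserves the uniform law on $J$. Since $c$ is bounded below on $K^2$, the kernel $Q^2$ satisfies Doeblin's condition.

Hence $\hat g=\sum_{k\ge0}Q^k\bar g$ converges geometrically in $L^\infty(J)$. Off $J$, define $\hat g(u)$ as the expected value of $\hat g$ at the first entrance to $J$ from $u$. Then $P\hat g=Q\hat g$ on $J$ and $P\hat g=\hat g$ off $J$, which gives the equation. Uniqueness follows from ergodicity, and the last claim by telescoping.

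(2) Interpolation between $L^1$ and $L^\infty$ shows that the series also converges geometrically in $L^2(J)$. For $g=g(u)$ we therefore have
$$\|Mg\|^2=2\int g\hat g-\int g^2\le C_J\int g^2.\tag{A.2}$$
The Riesz theorem on each $J$ gives $b_s$ with $\langle Mg,s\rangle=\int gb_s$. The normalization on $J_0$ makes these functions consistent as $J$ grows. For general $g$, use $Mg=(g-\bar g)+M\bar g$.

(3) If $s\perp M\mathcal D_0$, then (A.1) shows that $s+b_s(u)$ is constant. So $s$ depends only on $u$, and $s\in H$ forces $s=0$.

(4) Continuity follows from (A.2), and the expansion from (1). We have $Z_n(u)=n^{-1/2}\sum_{j\le N_n}k_u(X_j)$, where $X_j$ are the successive visits to $J$ and $N_n\le n$. The sequential empirical process of a stationary sequence with uniform marginals and strong mixing coefficients $O(j^{-a})$, $a>1$, is equicontinuous [Bücher (2015), Theorem 1]. This applies to the stationary $Q$-chain. The law of $(X_j)$ is absolutely continuous with respect to the law of that chain, so $Z_n$ is equicontinuous. $\square$

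### A.2. The continuity equation

For $B\in H^1_{\rm loc}(0,1)$ write $b=B'$ and $Vf=f_1B(u)+f_2B(v)$. For $s\in L^2(c)$, consider the equation
$$\partial_u\{B(u)c\}+\partial_v\{B(v)c\}=\{s+b(u)\}c\tag{A.3}$$
in the sense of distributions. It says that $\int[Vf+f\{s+b(u)\}]c=0$ for all $f\in\mathcal D$. For smooth $c$ it reads $s=b(v)+B(u)\partial_1\log c+B(v)\partial_2\log c$, which is CWY's nuisance score.

On a component $O$ of $\{B\ne0\}$, use the coordinate $x$ given by $dx=du/B(u)$. By approximation in $H^1$, we may test (A.3) with $f/B(u)$ for $f\in C_c^1(O\times(0,1))$. This gives
$$\partial_xc+\partial_v\{B(v)c\}=sc\quad\text{on }O\times(0,1).\tag{A.4}$$

**Lemma A.2.** Suppose that (A.3) holds. If $\liminf|B|>0$ at an endpoint, then that endpoint is regular. In particular, if $B\in\mathbb L$, then $B=0$ and $s=0$.

*Proof.* By symmetry we may assume $B\ge\beta>0$ near $0$. Let $u_r$ solve $\dot u=B(u)$ with $u_{0+}=0$, and put $q(r,v)=c(u_r,v)$. By (A.4), $\partial_rq+\partial_v(Bq)=sq$. Since $dr\le du/\beta$, we can fix a small $r_0$ with
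$$\Lambda=\int_0^{r_0}\!\!\int_0^1|s|\,q\,dv\,dr\le1/10.$$

Let $v_1(r)\le v_2(r)$ solve $\dot v=B(v)$ in $(0,1)$ on a closed subinterval of $(0,r_0]$. Then the mass $\int_{v_1(r)}^{v_2(r)}q(r,v)\,dv$ changes by at most $\Lambda$ over that subinterval. To see this, mollify the equation and integrate between the two curves. The boundary terms vanish in the limit because $q$ and $Bq$ are continuous.

If $B<0$ near $1$ and $\int^1dv/|B|<\infty$, let $w_r$ be the solution with $w_{0+}=1$, and reduce $r_0$ so that $w_r$ stays where $B<0$. Otherwise put $w_r=1$.

The flow carries $(0,u_r)$ at time $r$ onto $(u_{r_0-r},u_{r_0})$ at time $r_0$. Hence $q(r,\cdot)$ gives $(0,u_r)$ mass at most $\Lambda+o(1)$ as $r\to0$. The same holds for $(w_r,1)$. So for some $r$ there is a compact interval in $(u_r,w_r)$ with mass at least $1/2$.

Follow the two ends of this interval backward for time $r$, stopping either curve if it meets a zero of $B$. By the definitions of $u_r$ and $w_r$, both curves stay in a compact set $K\subset(0,1)$. Therefore $\int_Kq(r',v)\,dv\ge2/5$ for all $r'<r$, and $0$ is regular.

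Finally, an element of $\mathbb L$ that solves (A.3) must vanish at both endpoints, so it is zero. $\square$

### A.3. Rank statistics

For $f\in\mathcal D$ and an increasing affine map $A$ with slope $A'$, write $f^A(u,v)=f(Au,Av)$ and
$$S_n(f)=\frac1n\sum_{t=2}^nf\Big(\frac{R_{t-1}}n,\frac{R_t}n\Big),\qquad m_f(\alpha,A)=A'\int f^Ac_\alpha .$$
The map $A\mapsto m_f(\alpha_0,A)$ is smooth. Its derivative at the identity is
$$\dot m_f(B)=\int(Vf+bf)c.$$

**Lemma A.3.** There are increasing affine maps $\hat A_n$ that depend only on $R$ and $\alpha_0$, and a continuous map $u\mapsto z_u\in H$, with the following properties.

(1) The process $\sqrt n\{\hat A_n^{-1}(F_n(u))-u\}$ is equicontinuous on compact subsets of $(0,1)$, and it equals $\Delta_n(z_u)+o_p(1)$ for each $u$.

(2) Let $s\in\mathcal R^\perp$ and $B(u)=\langle z_u,s\rangle$. Then $B\in H^1_{\rm loc}$, equation (A.3) holds, $b-b_s$ is constant, and $\liminf|B|=0$ at both endpoints.

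*Proof.* We first show that
$$\sqrt n\{S_n(f)-m_f(\alpha_0,A_n)\}=\Delta_n(\omega_f)+o_p(1),\qquad\omega_f=Mf^\circ+\int(f_1\kappa_u+f_2\kappa_v)\,c\,du\,dv.\tag{A.5}$$
We have $R_t/n=A_n(U_t)+n^{-1/2}Z_n(U_t)$. With probability tending to one, only pairs in a fixed compact square contribute to $S_n(f)$. Taylor's formula, Lemma A.1(4) and the ergodic theorem show that the left side of (A.5) is
$$\frac1{\sqrt n}\sum_{t=2}^n(f^{A_n})^\circ(U_{t-1},U_t)+\int\{f_1Z_n(u)+f_2Z_n(v)\}c+o_p(1).$$
By Lemma A.1(1), the process $A\mapsto n^{-1/2}\sum_t(f^A)^\circ(U_{t-1},U_t)$ and each of its derivatives in $A$ have bounded second moments near the identity. By the Sobolev embedding theorem, its $C^1$ norm there is $O_p(1)$. We may therefore replace $A_n$ by the identity, and (A.5) follows.

If $B\in\mathbb L$ and $\dot m_f(B)=0$ for all $f$, then (A.3) holds with $s=0$, so $B=0$ by Lemma A.2. We can thus choose $\dim\mathbb L$ functions $f^i$ for which $B\mapsto(\dot m_{f^i}(B))_i$ is invertible on $\mathbb L$.

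Let $\hat A_n\in\mathrm{id}+\mathbb L$ be the solution near the identity of the equations $m_{f^i}(\alpha_0,A)=S_n(f^i)$. If $\mathbb L=\{0\}$, or if there is no such solution, take $\hat A_n=\mathrm{id}$. By the inverse function theorem and (A.5),
$$\sqrt n(\hat A_n-A_n)(u)=\Delta_n(a_u)+o_p(1),$$
where $u\mapsto a_u\in H$ is affine and vanishes at the regular endpoints. This proves (1) with $z_u=\kappa_u-a_u$.

Let $a'\in H$ be the slope of $a_u$. For every $f\in\mathcal D$, the rank statistic $\sqrt n\{S_n(f)-m_f(\alpha_0,\hat A_n)\}$ equals $\Delta_n(\omega_f')+o_p(1)$, where
$$\omega_f'=Mf^\circ+\int(f_1z_u+f_2z_v)\,c\,du\,dv-a'\int fc .$$
Hence $\omega'_f\in\mathcal R$.

Now let $s\perp\mathcal R$. By (A.1), $\langle\kappa_u,s\rangle=\int_{e_0}^ub_s$. So $B\in H^1_{\rm loc}(\mathcal U)$, with $b=b_s-\langle a',s\rangle$, and $B$ vanishes at the regular endpoints. Also $\langle Mf^\circ,s\rangle=\int f\{s+b_s(u)\}c$. Therefore
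$$0=\langle\omega_f',s\rangle=\int\big[Vf+f\{s+b(u)\}\big]c,$$
which is (A.3). At an endpoint that is not regular, $\liminf|B|=0$ by Lemma A.2. $\square$

### A.4. Perturbations of the marginal

**Lemma A.4.** Let $s\in H$ and $B$ have the four properties listed in Lemma A.3(2). Then (3.1) holds for some absolutely continuous increasing homeomorphisms $\Gamma_n\to\mathrm{id}$.

*Proof.* By (A.1) and (A.3),
$$\int(Vf)c=-\langle Mf,s\rangle\quad\text{for }f\in\mathcal D_0.\tag{A.6}$$

*Step 1. The flow.* On each component $O$ of $\{B\neq0\}$, let $\phi_r$ be the flow of $\dot u=B(u)$, defined until the time $\zeta(u)\le\infty$ at which it leaves $O$. Its derivative is $\phi_r'(u)=B(\phi_ru)/B(u)$. On $N=\{B=0\}$ put $\phi_r=\mathrm{id}$, $\phi_r'=1$ and $\zeta=\infty$. Note that $b=0$ a.e. on $N$.

We claim that, for almost every $(u,v)$,
$$\frac d{dr}\log\{c(\phi_ru,\phi_rv)\phi_r'(v)\}=s(\phi_ru,\phi_rv),\qquad0\le r<\zeta(u)\wedge\zeta(v),\tag{A.7}$$
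in the sense of locally absolutely continuous functions.

On a product $O\times O'$ of components, with coordinates $x$ and $x'$, equation (A.4) becomes $(\partial_x+\partial_{x'})\{B(v)c\}=sB(v)c$. This gives (A.7) along almost every diagonal line.

Next let $\eta\in C_c^1(0,1)$. By (A.3), the function $v\mapsto B(v)\int\eta(u)c\,du$ is locally absolutely continuous, with derivative $\int[\eta\{s+b(u)\}+\eta'B(u)]c\,du$. It vanishes on $N$, so its derivative vanishes a.e. on $N$. Using countably many $\eta$, we obtain $\partial_u\{B(u)c\}=\{s+b(u)\}c$ for almost every $v\in N$. This gives (A.7) on $O\times N$, and it gives $s=0$ a.e. on $N\times N$. In the same way, $\partial_v\{B(v)c\}=sc$ for almost every $u\in N$, which gives (A.7) on $N\times O'$.

For $\mathbf u\in(0,1)^n$ put $p_n(\mathbf u)=\prod_{t\ge2}c(u_{t-1},u_t)$ and $\zeta(\mathbf u)=\min_t\zeta(u_t)$. Let $\phi_r$ act on each coordinate, and define
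$$T_rg(\mathbf u)=g(\phi_r\mathbf u)\prod_{t=1}^n\phi_r'(u_t)^{1/2}\,1\{r<\zeta(\mathbf u)\}.$$
By a change of variables, $T_r$ is a contraction of $L^2((0,1)^n)$. By (A.7), for almost every $\mathbf u$ and for $r<\zeta(\mathbf u)$,
$$\frac d{dr}T_r\sqrt{p_n}=\tfrac12T_r\big[\{b(u_1)+\sqrt n\,\Delta_n(s)\}\sqrt{p_n}\big].\tag{A.8}$$

*Step 2. No mass is lost at the exit time.* We show that
$$\liminf_{r\uparrow\zeta(\mathbf u)}T_r\sqrt{p_n}(\mathbf u)=0\quad\text{for almost every }\mathbf u\text{ with }\zeta(\mathbf u)<\infty.\tag{A.9}$$
It suffices to consider the set where $\zeta(\mathbf u)=\zeta(u_i)$ and $u_i$ lies in a compact subset $K$ of a component $O$.

Choose points $y_k\in O$ tending to the exit point, with $B(y_k)\to0$. This is possible by continuity at an interior exit point, and by hypothesis at $0$ or $1$. Let $r_k(u_i)$ be the time that $u_i$ needs to reach $y_k$. By Fatou's lemma, $\int c(y,v)\,dv\le1$ and $\int c(u,y)\,du\le1$ for every $y$. Changing variables in the other $n-1$ coordinates therefore gives
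$$\int_{u_i\in K}\{T_{r_k(u_i)}\sqrt{p_n}(\mathbf u)\}^2\,d\mathbf u\le|B(y_k)|\int_K\frac{du}{|B(u)|}\to0 .$$
A second use of Fatou's lemma proves (A.9).

*Step 3. The likelihood ratio.* Fix $f\in\mathcal D_0$, and put $X=n^{-1/2}\sum_tf(u_{t-1},u_t)$ and $\sigma=\|s\|$. Take cutoffs $\chi\in C_c^\infty(0,1)$ and $\theta\in C_c^\infty(\mathbb R)$ with values in $[0,1]$. The function
$$\Psi(\tau,x)=\theta(x-\tau\sigma^2)\exp(\tau x/2-\tau^2\sigma^2/4),\qquad0\le\tau\le1,$$
has bounded derivatives and satisfies $\partial_\tau\Psi=x\Psi/2-\sigma^2\partial_x\Psi$.

Put $g_\tau=\chi(u_1)\Psi(\tau,X)\sqrt{p_n}$. By (A.8), before the exit time,
$$\frac d{d\tau}T_{\tau/\sqrt n}\,g_{1-\tau}=T_{\tau/\sqrt n}\big(\varrho_{1-\tau}\sqrt{p_n}\big),$$
where
$$\varrho_\tau=\chi\Big\{\sigma^2+\frac1n\sum_tVf(u_{t-1},u_t)\Big\}\partial_x\Psi+\frac\chi2\{\Delta_n(s)-X\}\Psi+\frac{(\chi b/2+\chi'B)(u_1)}{\sqrt n}\Psi .$$
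By (A.6), the ergodic theorem and Lemma A.1(1), the $L^2(\mathbb P_0)$ norm of $\varrho_\tau$ is at most $C\|s-Mf\|+o(1)$, uniformly in $\tau$. The constant $C$ depends only on $\theta$ and $\sigma$.

Integrate in $\tau$. By (A.9), there is no boundary term at the exit time. Minkowski's inequality and the contraction property give
$$\|T_{1/\sqrt n}\,g_0-g_1\|_2\le C\|s-Mf\|+o(1).$$
We also have $\|T_{1/\sqrt n}(\sqrt{p_n}-g_0)\|_2\le\|\sqrt{p_n}-g_0\|_2$. Let $n\to\infty$, then let $Mf\to s$ using Lemma A.1(3), and finally let $\chi,\theta\uparrow1$. We obtain
$$\frac{(T_{1/\sqrt n}\sqrt{p_n})^2}{p_n}=\exp\{\Delta_n(s)-\sigma^2/2\}+o_p(1).\tag{A.10}$$
In particular, $\zeta(\mathbf U)>n^{-1/2}$ with probability tending to one.

*Step 4. The maps $\Gamma_n$.* In each of finitely many components choose one compact interval on which $\zeta>n^{-1/2}$. Choose them so that, together with $N$, they cover $\{\zeta>n^{-1/2}\}$ up to measure $n^{-2}$. Put $\Gamma_n=\phi_{1/\sqrt n}$ on these intervals and $\Gamma_n=\mathrm{id}$ outside the chosen components. Interpolate linearly in the remaining gaps.

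Then $\Gamma_n$ is an absolutely continuous increasing homeomorphism. It tends uniformly to the identity because $B$ is locally bounded. With probability tending to one, $d\mathbb P_{\alpha_0,\Gamma_n}/d\mathbb P_0$ equals the left side of (A.10). This proves (3.1) for $h_n=0$.

*Step 5. Joint perturbations.* By Step 4 and Le Cam's first lemma, the law of $\Gamma_n(\mathbf U)$ is contiguous to $\mathbb P_0$. For $f\in\mathcal D_0$, the uniform continuity of $Vf$ and (A.6) give
$$X(\Gamma_n\mathbf U)-X(\mathbf U)=\frac1n\sum_tVf(U_{t-1},U_t)+o_p(1)\to_p-\langle Mf,s\rangle.$$
By Lemma A.1(3) and contiguity, replacing $\mathbf U$ by $\Gamma_n\mathbf U$ changes $\Delta_n(h'\dot\ell)$ by $-\langle h'\dot\ell,s\rangle+o_p(1)$. The likelihood ratio in (3.1) is the product of $d\mathbb P_{\alpha_0,\Gamma_n}/d\mathbb P_0$ and the ratio in (2.1) evaluated at $\Gamma_n\mathbf U$. Adding the logarithms proves (3.1). $\square$

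### A.5. Proofs of the main results

**Proof of Theorem 3.1.** (1) Lemmas A.3 and A.4 give $\mathcal R^\perp\subset\mathcal T$, together with (3.1). Conversely, let $s\in\mathcal T$ and $s'\in\mathcal R$. A rank statistic has the same law under $\mathbb P_{\alpha_0,\Gamma_n}$ as under $\mathbb P_0$. By Le Cam's third lemma, the limit law of $\Delta_n(s')$ is shifted by $\langle s,s'\rangle$. Hence $\langle s,s'\rangle=0$.

(2) Suppose that $s=h'\dot\ell\in\mathcal T$. Since $s$ has conditional mean zero given either argument, $\langle Mg,s\rangle=\int gsc$ for admissible $g$. So $b_s=0$. The function $B$ of Lemma A.3(2) is then affine and vanishes at both endpoints. Thus $B=0$, $s=0$ and $h=0$.

(3) Passing to subsequences, we may assume $h_n\to h$. We use the conditioning argument of Bickel and Ritov (1997) and Hoff, Niu and Wellner (2014). Take $s=-\Pi(h'\dot\ell)$ in (3.1), and let $L_n$ be the likelihood ratio there. The law of $R$ does not depend on $\Gamma_n$, so the rank likelihood ratio is $E(L_n\mid R)$.

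The sequence $L_n$ is uniformly integrable, since it has mean one and its limit law has mean one. Moreover, $L_n=\exp\{h'\Delta_n(\ell^*)-h'\mathcal I_*h/2\}+o_p(1)$. This differs by $o_p(1)$ from a rank statistic, because $h'\ell^*\in\mathcal R$. Truncating at a large constant now gives $E(L_n\mid R)-L_n\to_p0$. $\square$

**Proof of Remark 3.1.** Under the norm condition, (A.2) holds with a constant that does not depend on $J$. For $s\in\mathcal T$, Lemma A.3(2) then gives $b\in L^2(0,1)$ and $B(0)=B(1)=0$. So $s$ is one of CWY's nuisance scores.

Conversely, let $B\in C_c^\infty(0,1)$ and define $s$ by (A.3). The moment bound gives $s\in L^2(c)$. Integrating (A.3) in each variable gives $s\in H$ and $\int sc\,du=b-P^*b$, where $P^*$ is the adjoint of $P$. Hence $b-b_s$ is constant, and $s\in\mathcal T$ by Lemma A.4. By Hardy's inequality and the moment bound, $b\mapsto s$ is continuous on the mean-zero functions in $L^2$. Since $\mathcal T$ is closed, it contains all of CWY's nuisance scores. $\square$

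**Proof of Theorems 4.1 and 5.1(1).** Put $\tilde h=\sqrt n(\tilde\alpha_n-\alpha_0)$. With probability arbitrarily close to one, $\tilde h$ lies in a nonrandom bounded set of bounded cardinality. So (3.2) may be evaluated at $\tilde h$ plus any fixed vector. This yields
$$\hat{\mathcal I}_n=\mathcal I_*+o_p(1),\qquad D_n=\Delta_n(\ell^*)-\mathcal I_*\tilde h+o_p(1).$$
The expansion of $\hat\alpha_n$ follows. The statistic in Theorem 5.1(1) equals $\Delta_n(\ell^*)'\mathcal I_*^{-1}\Delta_n(\ell^*)+o_p(1)$.

Finally, $\langle\mathcal I_*^{-1}\ell^*,h'\dot\ell+s\rangle=h$ for $s\in\mathcal T$. This gives efficiency. Together with the third lemma and the invariance of the ranks, it gives the last claim of Theorem 4.1. $\square$

**Lemma A.5.** Let $h\in\mathbb R^d$, $\alpha_n=\alpha_0+h/\sqrt n$ and $s\in\mathcal T$. Under $\mathbb P_{\alpha_n}$, the conditional law of $\Delta_n(s)$ given $R$ converges in probability to $N(\langle s,h'\dot\ell\rangle,\|s\|^2)$.

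*Proof.* Let $E_n$ be any events determined by $R$. Along a subsequence, $(1_{E_n},\Delta_n(s)-\langle s,h'\dot\ell\rangle)$ converges in law under $\mathbb P_{\alpha_n}$ to some pair $(\iota,\xi)$. Perturbing the marginal with score $\tau s$ does not change the probability of $E_n$. By (3.1) and uniform integrability,
$$E\big[\iota\exp(\tau\xi-\tau^2\|s\|^2/2)\big]=E\iota\quad\text{for all }\tau\in\mathbb R.$$
So $\xi$ is $N(0,\|s\|^2)$ and independent of $\iota$. To finish, take for $E_n$ the event that the conditional expectation of a given bounded continuous function exceeds its claimed limit, and then the complement of that event. $\square$

The lemma extends to finitely many $s$ by the Cramér–Wold device.

**Proof of Theorems 4.2 and 5.1(2).** Almost surely, $\hat G_n(y)$ equals the estimator computed from $U_1,\dots,U_n$ and evaluated at $G_0(y)$. We may therefore take $G_0$ uniform. Define
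$$w_p=\langle\Pi z_p,\dot\ell\rangle\in\mathbb R^d,\qquad\psi_p=\Pi z_p-w_p'\mathcal I_*^{-1}\ell^*,\qquad\hat h=\sqrt n(\hat\alpha_n-\alpha_0).$$
For $p$ in a compact subset of $(0,1)$ and $i=\lceil np\rceil$, put
$$W_n(p)=\sqrt n\{\hat A_n^{-1}(i/n)-U_{(i)}\},\qquad W_n^*(p)=\sqrt n\{\hat A_n^{-1}(i/n)-U^*_{(i)}\}.$$
By Lemma A.3(1), $W_n$ is equicontinuous and $W_n(p)=\Delta_n(z_p)+o_p(1)$. Since $z_p-\Pi z_p\in\mathcal R$, there is a rank statistic $\tau_n(p)=\Delta_n(z_p-\Pi z_p)+o_p(1)$.

*The conditional law.* Fix $h$. By contiguity and Lemma A.5, the finite-dimensional laws of $W_n(p)-\tau_n(p)$ under $\mathbb P_{\alpha_0+h/\sqrt n}(\cdot\mid R)$ converge in probability to those of $w_p'h+\xi(p)$. Here $\xi$ is a centered Gaussian process with covariance $\langle\Pi z_p,\Pi z_{p'}\rangle$. Contiguity also gives conditional equicontinuity of $W_n$, in probability.

By Fubini's theorem and bounded convergence, both statements remain true after integration over $h$ in any ball. The law $N(\hat h,\hat{\mathcal I}_n^{-1})$ is tight and has a density of order $O_p(1)$, so we may integrate against it. Put $\mu_n(p)=\tau_n(p)+w_p'\hat h$. It follows that, given the data and in probability, $W_n^*$ is equicontinuous and
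$$\big(\sqrt n(\alpha^*-\hat\alpha_n),\ W_n^*(p)-\mu_n(p)\big)\Rightarrow\big(\xi_0,\ \xi(p)+w_p'\xi_0\big)\tag{A.11}$$
jointly for finitely many $p$. Here $\xi_0\sim N(0,\mathcal I_*^{-1})$ is independent of $\xi$.

*The medians.* Let $m_n(p)$ be the conditional median of $W_n^*(p)$ that corresponds to the chosen median of $U^*_{(i)}$. By (A.11), $m_n(p)=\mu_n(p)+o_p(1)$.

The process $m_n$ is equicontinuous. Indeed, fix $\eta>0$ and a sufficiently fine finite net. With probability close to one, the following holds for every $p$ near a net point $p'$: the conditional probability that $|W_n^*(p)-W_n^*(p')|>\eta$ is less than $\eta$. Then $m_n(p)$ lies, up to $\eta$, between the conditional $(1/2\pm\eta)$-quantiles of $W_n^*(p')$. By (A.11), these quantiles are within $O(\eta)+o_p(1)$ of $\mu_n(p')$.

Consequently,
$$\sqrt n\{\operatorname{med}U^*_{(i)}-U_{(i)}\}=W_n(p)-m_n(p)$$
is equicontinuous. By Theorem 4.1 it equals $\Delta_n(\Pi z_p)-w_p'\hat h+o_p(1)=\Delta_n(\psi_p)+o_p(1)$.

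Now take $p=F_n(u)$, which tends uniformly to $u$. Then $F_n(u)=F_n(U_{(i)})$, and so
$$\lambda_n\sqrt n(u-U_{(i)})=Z_n(U_{(i)})-Z_n(u)=o_p(1)$$
uniformly on compact sets. This proves the expansion of $\hat G_n$ in (1) and the weak convergence in (2). It also proves Theorem 5.1(2), because $(\xi_0,-\xi(u)-w_u'\xi_0)$ has the same covariances as $(\mathcal I_*^{-1}\ell^*,\psi_u)$.

*Regularity and efficiency.* We have $\langle\psi_u,\dot\ell\rangle=0$. By the third lemma, the limit process is therefore the same under $\mathbb P_{\alpha_n}$. Changing the marginal to $G_n$ only composes the process with $G_n$. This completes (2).

Along a sequence in (3.1), $\sqrt n(\hat G_n-\Gamma_n)$ thus converges to $\mathbb G$. By the third lemma, $\sqrt n(\hat G_n-\mathrm{id})$ converges to $\mathbb G(u)+\langle\psi_u,h'\dot\ell+s\rangle$. The difference of the two processes is nonrandom. Hence
$$\sqrt n\{\Gamma_n(u)-u\}\to\langle\psi_u,h'\dot\ell+s\rangle\quad\text{uniformly on compact subsets of }(0,1).\tag{A.12}$$
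This proves efficiency.

*The whole line.* Under the hypothesis of (3), the maximum of $\sqrt n|U_{(i)}-i/n|$ over $i\le\delta n$ and $i\ge(1-\delta)n$ tends to zero in probability as $n\to\infty$ and then $\delta\to0$. The contiguity and Fubini argument above transfers this property to the $U^*_{(i)}$, and hence to their medians. So $\sqrt n(\hat G_n-\mathrm{id})$ is uniformly small near $0$ and $1$, which proves (3). $\square$

**Proof of Corollary 4.1.** The derivative of $\rho$ has the form $(h,B\circ G_0)\mapsto\lambda'h+\int B\,d\mu$ for a finite signed measure $\mu$ on $[\varepsilon,1-\varepsilon]$. The delta method and Theorems 4.1 and 4.2 give the influence function $\lambda'\mathcal I_*^{-1}\ell^*+\int\psi_u\,d\mu(u)$. It lies in $\operatorname{span}(\dot\ell)+\mathcal T$. The required differentiability along the sequences in (3.1) follows from (A.12). For the conditional quantile, use the chain rule and the differentiability of the quantile map [van der Vaart (1998), Lemma 21.3]. $\square$

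### A.6. Proof of Proposition 3.1

*Step 1. A uniformly consistent estimator.* Let $\alpha_n\to\alpha$ in $\mathcal A$. Let $g$ be bounded, or an integrable function of one variable. Then
$$\frac1n\sum_tg(U_{t-1},U_t)\to\int gc_\alpha\quad\text{in }L^1(\mathbb P_{\alpha_n}).\tag{A.13}$$
For bounded $g$, split the sum into blocks of a fixed length. The law of a block converges in total variation, and the ergodic theorem applies under $\mathbb P_\alpha$. The integrable case follows by truncation, because the marginals are uniform.

Let $T_n^0$ minimize over $\mathcal A$ the supremum distance between the empirical copula of the consecutive pairs and the copula with density $c_\alpha$. By (A.13), compactness and injectivity, $T_n^0$ is consistent uniformly on $\mathcal A$.

*Step 2. An expansion under nearby parameters.* Let $\alpha_n\to\alpha_0$ at any rate, put $\epsilon_n=|\alpha_n-\alpha_0|$, and work under $\mathbb P_{\alpha_n}$. The objects of Section A.1 still refer to $\alpha_0$. Call a sequence *small* if it is $O_p(n^{-1/2})+o_p(\epsilon_n)$. We show that $S_n(f)-m_f(\alpha_n,A_n)$ is small for each $f\in\mathcal D$.

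For bounded $g$ vanishing for $u\notin J$, put
$$\Xi_n(g)=\frac1n\sum_tg(U_{t-1},U_t)-\lambda_n\int gc_{\alpha_n},\qquad d_n(u)=\int Mg^\circ\,(c_{\alpha_n}-c)\,dv .$$
All marginals are uniform, so $\int d_n=\int g(c_{\alpha_n}-c)$. By Lemma A.1(1), $\Xi_n(g)$ is the sum of three terms: an average of bounded martingale differences, a term $O(1/n)$, and
$$\frac1n\sum_td_n(U_{t-1})-\lambda_n\int d_n .$$
Assumption C(2) gives $\|d_n\|_1\le C\|g\|_\infty\epsilon_n$. It also gives $d_n=(\alpha_n-\alpha_0)'\int Mg^\circ\dot\ell\,c\,dv+o(\epsilon_n)$ in $L^1$. Hence, by (A.13),
$$E|\Xi_n(g)|\le C\|g\|_\infty n^{-1/2}+\epsilon_n\eta_n(g),\qquad\eta_n(g)\le C\|g\|_\infty,\quad\eta_n(g)\to0.\tag{A.14}$$

Apply (A.14) to $f^A$ and its derivatives in $A$. Dominated convergence and the Sobolev embedding theorem show that $\sup_A|\Xi_n(f^A)|$, over a neighborhood of the identity, is small. So $n^{-1}\sum_tf^{A_n}(U_{t-1},U_t)-m_f(\alpha_n,A_n)$ is small.

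Put $K_n=F_n-A_n$. With probability tending to one, $S_n(f)$ differs from the last average by at most $C\int_x^y|K_n|\,dF_n$, for a fixed interval $[x,y]\subset(0,1)$. Since $dF_n=\lambda_n\,du+dK_n$ and the jumps have size $1/n$,
$$\int_x^y|K_n|\,dF_n\le\lambda_n\int_x^y|K_n|\,du+K_n(x)^2+K_n(y)^2+O(1/n).$$
We have $K_n(u)=\Xi_n(k_u)+O(1/n)$. So the right side is small, by (A.14) and dominated convergence.

*Step 3. A countable family of estimators.* Fix a countable subset of $\mathcal D$ that is $C^1$-dense among the functions supported in each compact square. Let an index $j\ge1$ specify one of the four possible spaces $\mathbb L$, a finite vector $f$ from this subset, and a rational $\delta>0$. Let $T_n^j$ be the $\alpha$-component of a minimizer of $|S_n(f)-m_f(\alpha,A)|$ subject to
$$\alpha\in\mathcal A,\qquad|\alpha-T_n^0|\le\delta,\qquad A-\mathrm{id}\in\mathbb L,\qquad|A-\mathrm{id}|\le\delta.$$
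These estimators do not depend on $\alpha_0$. We claim that for each $\alpha_0$ there is $j$ such that $T_n^j-\alpha_n$ is small under every sequence $\alpha_n\to\alpha_0$.

Take the space $\mathbb L$ that belongs to $\alpha_0$. Uniformly in $A$ near the identity, $m_f(\alpha,A)$ differs by $o(|\alpha-\alpha_0|)$ from the smooth function $A'\int f^A\{1+(\alpha-\alpha_0)'\dot\ell\}c$. The derivative of this function at $(\alpha_0,\mathrm{id})$ is
$$(h,B)\mapsto\int fh'\dot\ell\,c+\dot m_f(B).$$
If it vanishes at $(h,B)$ for all $f$, then (A.3) holds with $s=h'\dot\ell$. Lemma A.2 then gives $B=0$ and $h=0$. So the derivative is injective for a suitable finite vector $f$.

For small $\delta$, with probability tending to one, it follows that
$$|T_n^j-\alpha_n|\le C|S_n(f)-m_f(\alpha_n,A_n)|+\omega(|T_n^j-\alpha_0|)+\omega(\epsilon_n),$$
where $\omega(x)=o(x)$ and $\omega(x)\le x/2$ for $x\le2\delta$. By Step 2, this first gives $T_n^j-\alpha_n=O_p(n^{-1/2}+\epsilon_n)$. Substituting that bound into the right side proves the claim.

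*Step 4. Selection.* For $j\ge0$, let $p_n^j(\alpha)$ be the $\mathbb P_\alpha$-probability that $|T_n^j-\alpha|$ is at least its observed value. Put
$$\pi_n(\alpha)=\inf_{j\ge0}2^{j+1}p_n^j(\alpha).$$
By the union bound, $\mathbb P_\alpha(\pi_n(\alpha)<\gamma)\le\gamma$. For each of the finitely many rank vectors, choose $\tilde\alpha_n$ with $\pi_n(\tilde\alpha_n)\ge\frac12\sup_{\mathcal A}\pi_n$.

Fix $\alpha_0$, its index $j$ from Step 3, and $\gamma>0$. For a large constant $L$ and some sequence $\delta_n\to0$, the event
$$\Omega_n=\{\pi_n(\alpha_0)\ge\gamma,\ |T_n^0-\alpha_0|\le\delta_n,\ |T_n^j-\alpha_0|\le Ln^{-1/2}\}$$
has $\mathbb P_0$-probability at least $1-2\gamma-o(1)$.

Take any rank vectors $r_n\in\Omega_n$, and put $\alpha_n=\tilde\alpha_n(r_n)$. At these rank vectors, $p_n^0(\alpha_n)$ and $p_n^j(\alpha_n)$ are bounded away from zero. By Step 1, $T_n^0(r_n)-\alpha_n\to0$, and so $\alpha_n\to\alpha_0$. By Step 3,
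$$|T_n^j(r_n)-\alpha_n|\le O(n^{-1/2})+o(|\alpha_n-\alpha_0|).$$
Therefore $|\alpha_n-\alpha_0|=O(n^{-1/2})$. Since the $r_n$ were arbitrary, $\sqrt n|\tilde\alpha_n-\alpha_0|$ is bounded on $\Omega_n$, uniformly in $n$. $\square$

## REFERENCES

Atlason, O. (2008). Work cited in Chen, Wu and Yi (2009).

Beare, B. K. (2010). Copulas and temporal dependence. *Econometrica* **78** 395–410.

Beare, B. K. (2012). Archimedean copulas and temporal dependence. *Econometric Theory* **28** 1165–1185.

Bednorz, W., Łatuszyński, K. and Latała, R. (2008). A regeneration proof of the central limit theorem for uniformly ergodic Markov chains. *Electron. Commun. Probab.* **13** 85–98.

Bickel, P. J. and Ritov, Y. (1997). Local asymptotic normality of ranks and covariates in transformation models. In *Festschrift for Lucien Le Cam* 43–54. Springer.

Bücher, A. (2015). A note on weak convergence of the sequential multivariate empirical process under strong mixing. *J. Theoret. Probab.* **28** 1028–1037.

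Chen, X. and Fan, Y. (2006). Estimation of copula-based semiparametric time series models. *J. Econometrics* **130** 307–335.

Chen, X., Fan, Y. and Tsyrennikov, V. (2006). Efficient estimation of semiparametric multivariate copula models. *J. Amer. Statist. Assoc.* **101** 1228–1240.

Chen, X., Wu, W. B. and Yi, Y. (2009). Efficient estimation of copula-based semiparametric Markov models. *Ann. Statist.* **37** 4214–4253.

Darsow, W. F., Nguyen, B. and Olsen, E. T. (1992). Copulas and Markov processes. *Illinois J. Math.* **36** 600–642.

DiPerna, R. J. and Lions, P.-L. (1989). Ordinary differential equations, transport theory and Sobolev spaces. *Invent. Math.* **98** 511–547.

Hallin, M. and Werker, B. J. M. (2003). Semi-parametric efficiency, distribution-freeness and invariance. *Bernoulli* **9** 137–165.

Hoff, P. D. (2007). Extending the rank likelihood for semiparametric copula estimation. *Ann. Appl. Stat.* **1** 265–283.

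Hoff, P. D., Niu, X. and Wellner, J. A. (2014). Information bounds for Gaussian copulas. *Bernoulli* **20** 604–622.

Klaassen, C. A. J. and Wellner, J. A. (1997). Efficient estimation in the bivariate normal copula model: Normal margins are least favourable. *Bernoulli* **3** 55–77.

Longla, M. and Peligrad, M. (2012). Some aspects of modeling dependence in copula-based Markov chains. *J. Multivariate Anal.* **111** 234–240.

Neveu, J. (1972). Potentiel markovien récurrent des chaînes de Harris. *Ann. Inst. Fourier* **22** 85–130.

Segers, J., van den Akker, R. and Werker, B. J. M. (2014). Semiparametric Gaussian copula models: Geometry and efficient rank-based estimation. *Ann. Statist.* **42** 1911–1940.

Swensen, A. R. (1985). The asymptotic distribution of the likelihood ratio for autoregressive time series with a regression trend. *J. Multivariate Anal.* **16** 54–70.

van der Vaart, A. W. (1998). *Asymptotic Statistics*. Cambridge Univ. Press.

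van der Vaart, A. W. and Wellner, J. A. (1996). *Weak Convergence and Empirical Processes*. Springer.
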